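\documentclass{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[square,numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\LIP}{\operatorname{LIP}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\essinf}{\operatorname*{ess\,inf}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Singular Measures in Analytic Dimension One]{Singular Poincar\'e Measures and Universal Differentiability Sets in Analytic Dimension One}
\author{Claude}
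\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a PI space of analytic dimension one carries a doubling measure which supports a Poincar\'e inequality and is singular to the given measure if and only if the given measure vanishes on all rectifiable curves. In that case there is a continuum of mutually singular such measures, all with the original Poincar\'e exponent and the original chart. Consequently, every set of positive measure contains a compact universal differentiability set of measure zero. The results apply to every Ahlfors $Q$-regular PI space with $1<Q<2$.
\end{abstract}

\maketitle

\section{Introduction}

A Lipschitz map between Euclidean spaces has a derivative outside a Lebesgue null set. Cheeger \cite{Che99} found that this theorem of Rademacher survives in every PI space, meaning a complete metric space with a doubling measure that supports a Poincar\'e inequality. The derivative in his theorem is a metric notion, but the exceptional set is described by a measure that comes with the space. There are two standard ways to ask how closely this measure is tied to the metric. We study both for PI spaces of analytic dimension one, that is, those whose charts take values in $\R$.

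The first way is to look for a null set in which every Lipschitz function has a point of differentiability. A set with this last property is called a universal differentiability set (UDS). The real line has no null UDS \cite{Zah46}. In $\R^n$ with $n\geq2$ there is one \cite{Pre90}, and it can be compact \cite{DM11}. For maps into $\R^m$ such null sets exist when $m<n$ \cite{PS15}, while none exists for maps from the plane to itself \cite{ACP10}. Null UDS have also been found in many Carnot groups \cite{PS16,PS18}. The real-valued constructions maximize a directional derivative, a method that meets an obstruction in Laakso space \cite{CPS22}.

The second way is to look for a singular measure for which the differentiation theorem still holds. There is none in Euclidean spaces \cite{DR16} or in Carnot groups \cite{DMMPR}. In contrast, Schioppa \cite{Sch15} built a space with a continuum of mutually singular doubling measures that all support a Poincar\'e inequality; see also \cite{Sch16}. Eriksson-Bique, Pinamonti and Speight \cite{EPS24} showed that Laakso space \cite{Laa00} has such a family, and they used it to obtain a null UDS there. These arguments rely on an explicit system of branchings in the space. The new measures come from changing the proportion in which mass is divided at each branching. To our knowledge, no general condition was known under which a PI space has singular measures of this kind.

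The spaces in \cite{Sch15} and \cite{EPS24} have analytic dimension one, and their measures give no mass to curves. Our first result says that nothing else is needed. It also says that in analytic dimension one the condition on curves is necessary. Differentiability is taken with respect to a \emph{coordinate}, that is, a Lipschitz function $\varphi\colon X\to\R$ whose pointwise Lipschitz constant is essentially bounded away from zero. A coordinate always exists and is a global chart (Section \ref{prelim}).

\begin{theorem}\label{main}
Let $1\leq p<\infty$. Let $(X,d,\mu)$ be a $p$-PI space of analytic dimension one with coordinate $\varphi$. The following are equivalent.
\begin{enumerate}
\item Every rectifiable curve in $X$ has $\mu$ measure zero.
\item Some doubling measure on $X$ supports a Poincar\'e inequality and is singular with respect to $\mu$.
\item There are mutually singular measures $\mu_t$, $t\in[0,1]$, with $\mu_0=\mu$, such that each $(X,d,\mu_t)$ is a $p$-PI space with constants independent of $t$, and every Lipschitz function is differentiable with respect to $\varphi$ at $\mu_t$-almost every point.
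\item Every Borel set of positive $\mu$ measure contains a $\mu$-null UDS.
\end{enumerate}
\end{theorem}

The exponent $p$ is preserved even when $p=1$. For Laakso space with its height function, Theorem \ref{main} gives the three main theorems of \cite{EPS24}, apart from their explicit formulas.

Our second result is a stronger form of (4). Call a Borel set \emph{diffuse} if it meets every rectifiable curve in a $\mu$-null set. A diffuse set of positive measure exists unless $\mu$ is concentrated on countably many rectifiable curves.

\begin{theorem}\label{uds}
Let $(X,d,\mu)$ be a PI space of analytic dimension one with coordinate $\varphi$. Let $E$ be a diffuse set with $\mu(E)>0$ and let $m$ be any $\sigma$-finite Borel measure on $X$. Then there is a compact set $N\subset E$ with $\mu(N)=m(N)=0$ such that every Lipschitz map from $X$ into a Banach space with the Radon--Nikodym property is differentiable with respect to $\varphi$ at some point of $N$.
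\end{theorem}

Analytic dimension never exceeds Hausdorff dimension \cite{DMR17}. Hence both theorems apply to all PI spaces of Hausdorff dimension less than two, and we obtain the following.

\begin{corollary}\label{cor}
Let $1<Q<2$. Every Ahlfors $Q$-regular $p$-PI space carries a continuum of mutually singular doubling measures supporting a $p$-Poincar\'e inequality. It also contains a compact UDS of zero $\mathcal H^Q$ measure.
\end{corollary}

This covers the thin Loewner carpets of \cite{CE23}. The theorems also cover the spaces of Kleiner and Schioppa \cite{KS17}, which have analytic dimension one and arbitrary topological dimension. The restriction on analytic dimension cannot be dropped: Lebesgue measure on $\R^2$ satisfies (1), but the analogue of (3) fails by \cite{DR16}.

The proof has two parts. We regard the derivative as a flow of mass along curves, and first show that a diffuse set can be cut into two pieces whose flows have almost the same boundary (Theorem \ref{signs}). This is a form of Lyapunov's convexity theorem; in the language of \cite{PR13}, the boundary operator is narrow. Its proof uses a dichotomy between curves that are predictable for a long time and curves with enough randomness to form cycles. We then move mass from one piece to the other at a sparse sequence of scales. Products of this type are a classical source of singular doubling measures \cite{BA56,KW95}. Here the small boundaries allow the Poincar\'e inequality to pass to the limit.

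Section \ref{prelim} collects background and produces measures on curves. Section \ref{split} proves the splitting theorem, and Section \ref{measures} constructs the singular measures. The Poincar\'e inequality and Rademacher's theorem for these measures are proved in Section \ref{sec:pi}. Section \ref{proofs} deduces the main results.

\section{Preliminaries}\label{prelim}

\subsection{PI Spaces and Derivatives}

Metric spaces have at least two points and balls are open. We write $N_r(A)$ for the open $r$-neighborhood of $A$, $\LIP f$ for the Lipschitz constant of $f$, and
\[\Lip f(x)=\limsup_{y\to x}\frac{|f(y)-f(x)|}{d(x,y)}.\]
A Borel measure $\sigma$ is doubling if $0<\sigma(2B)\leq C\sigma(B)<\infty$ for all balls $B$. A pair of functions $(f,\varrho)$ satisfies the $p$-Poincar\'e inequality for $\sigma$ if
\begin{equation}\label{PI}
\fint_B\Big|f-\fint_Bf\,d\sigma\Big|\,d\sigma\leq Cr\Big(\fint_{\Lambda B}\varrho^p\,d\sigma\Big)^{1/p}
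\end{equation}
for all balls $B=B(x,r)$. We call $(X,d,\sigma)$ a \emph{$p$-PI space} if $X$ is complete, $\sigma$ is doubling, and \eqref{PI} holds with fixed $C$ and $\Lambda\geq1$ for all pairs $(f,\Lip f)$ with $f$ Lipschitz.

We use two quantitative facts about doubling measures on complete spaces. First, one obtains the same notion of $p$-PI space by requiring \eqref{PI} for Lipschitz functions with all their upper gradients, or with only their continuous upper gradients \cite[Theorem 2]{Kei03}. Second, for continuous $f$, \eqref{PI} is equivalent to
\begin{equation}\label{pointwise}
|f(x)-f(y)|\leq Cd(x,y)\big(M_{Cd(x,y)}\varrho^p(x)+M_{Cd(x,y)}\varrho^p(y)\big)^{1/p}
\end{equation}
for $x,y$ outside a null set. Here $M_R$ is the centered maximal operator of $\sigma$ over radii at most $R$ \cite[Theorem 8.1.7]{HKST}.

\begin{lemma}\label{flat}
Suppose $\sigma$ is doubling, $f$ is Lipschitz and $(f,\varrho)$ satisfies \eqref{PI}. If $\fint_{B(x,r)}\varrho^p\,d\sigma\to0$ as $r\to0$, then $\Lip f(x)=0$.
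\end{lemma}

\begin{proof}
Assume $\LIP f\leq1$ and $|f(y)-f(x)|\geq\eps r$, where $r=d(x,y)$. The values of $f$ on $B(x,\eps r/3)$ and on $B(y,\eps r/3)$ differ by at least $\eps r/3$. By doubling, the mean oscillation of $f$ on $B(x,2r)$ is at least $c(\eps)r$. This contradicts \eqref{PI} for small $r$.
\end{proof}

\begin{definition}
Let $\varphi\colon X\to\R$ be Lipschitz. A map $f$ from $X$ to a Banach space is \emph{differentiable at $x$ with respect to $\varphi$} if there is a unique vector $\partial f(x)$ with
\[f(y)-f(x)-(\varphi(y)-\varphi(x))\,\partial f(x)=o(d(x,y))\qquad\text{as }y\to x.\]
\end{definition}

A PI space has \emph{analytic dimension one} if it is covered, up to a null set, by countably many Borel sets $U_i$ with the following property. There is a Lipschitz $\varphi_i\colon X\to\R$ with respect to which every Lipschitz function is differentiable almost everywhere in $U_i$. If $\varphi$ is a coordinate, its derivative with respect to $\varphi_i$ is nonzero almost everywhere in $U_i$. Hence every Lipschitz function is differentiable almost everywhere with respect to $\varphi$. By \cite{CK09}, the same then holds for Lipschitz maps into Banach spaces with the Radon--Nikodym property.

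From now on $(X,d,\mu)$ is a $p$-PI space of analytic dimension one and $x_0\in X$ is fixed. PI spaces are proper and quasiconvex \cite{HKST}, and our statements are invariant under bi-Lipschitz changes of metric. We therefore assume that $X$ is geodesic. Then $\Lip d(x_0,\cdot)=1$ everywhere, so a coordinate exists. We fix any coordinate $\varphi$ and normalize it so that $\LIP\varphi\leq1$. For Lipschitz $f$ we have
\begin{equation}\label{compare}
\Lip f\leq|\partial f|\leq C\Lip f\qquad\mu\text{-almost everywhere}.
\end{equation}

For $g\in L^1(\mu)$ define
\[\|g\|_*=\sup\Big\{\int g\,\partial f\,d\mu:\ \LIP f\leq1\Big\}.\]
This seminorm measures the boundary of the flow with density $g$. By \eqref{compare} and $\partial\varphi=1$,
\begin{equation}\label{star}
\Big|\int g\,d\mu\Big|\leq\|g\|_*\leq C\|g\|_1.
\end{equation}

\subsection{Measures on Curves}

Let $G(x)=(x,\varphi(x))\in X\times\R$. For an integer $L\geq1$, let $\Gamma_L$ be the compact space of $L$-Lipschitz curves $\gamma\colon[-L,L]\to\overline B(x_0,L)$. The \emph{occupation measure} of a measure $\eta$ on curves is the image of $\eta\otimes dt$ under $(\gamma,t)\mapsto(\gamma(t),t)$.

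The next lemma is a convenient form of the existence of Alberti representations \cite{Bat15}. As in \cite{AM16,Bat15}, we use Rainwater's lemma \cite[Lemma 9.4.3]{Rud80}. It concerns a weak$^*$ compact convex set of probability measures on a compact metric space. A measure singular to each member of the set is concentrated on one Borel set that is null for all members.

\begin{lemma}\label{curves}
Let $S$ be a bounded Borel set with $\mu(S)>0$. For some $L$ there is a probability measure $\eta$ on $\Gamma_L$ whose occupation measure is not singular to $G_*(\mu|_S)$. In particular, $\varphi_*\mu$ is absolutely continuous with respect to Lebesgue measure.
\end{lemma}

\begin{proof}
Suppose not, and apply Rainwater's lemma for each large $L$. We obtain a Borel set $S'\subset S$ of full measure such that $\{t:(\gamma(t),t)\in G(S')\}$ is null for every $\gamma\in\bigcup_L\Gamma_L$.

Let $\alpha$ be a Lipschitz curve. Then $(\varphi\circ\alpha)'=0$ almost everywhere on $\alpha^{-1}(S')$. Otherwise $\varphi\circ\alpha$ is bi-Lipschitz on a compact set $A\subset\alpha^{-1}(S')$ of positive measure. Extending $\alpha\circ(\varphi\circ\alpha|_A)^{-1}$ by geodesics then gives a curve $\gamma$ that contradicts the choice of $S'$.

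Hence $\one_{X\setminus S'}$ is an upper gradient of $\varphi$. By Lemma \ref{flat}, $\Lip\varphi=0$ at density points of $S'$, which is impossible for a coordinate. The last statement holds because occupation measures vanish on $X\times A$ when $A$ is Lebesgue null.
\end{proof}

\section{Splitting a Diffuse Set}\label{split}

The goal of this section is the following theorem.

\begin{theorem}\label{signs}
Let $S$ be a bounded diffuse set and $\tau>0$. There is a Borel function $h$ with $|h|=\one_S$ and $\|h\|_*\leq\tau$.
\end{theorem}

We derive it from a local statement, in which $g$ is allowed to be very small.

\begin{proposition}\label{local}
Let $S$ be a bounded diffuse set with $\mu(S)>0$, and let $\tau>0$. There is a Borel function $g$ with $|g|\leq\one_S$ and $\|g\|_*<\tau\int g^2\,d\mu$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{signs} from Proposition \ref{local}]
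Consider $\Phi(h)=\int h^2\,d\mu-\|h\|_*/\tau$ on the closed bounded convex set $\{|h|\leq\one_S\}\subset L^2(\mu)$. It is bounded and continuous. By Stegall's variational principle \cite{Ste78}, there is $v$ with $\|v\|_2\leq1$ such that $\Phi+\langle v,\cdot\rangle$ attains its maximum on this set, say at $h$. Comparison with $0$ gives $\|h\|_*\leq\tau(\mu(S)+\mu(S)^{1/2})$.

Suppose $S'=S\cap\{|h|\leq1-\delta\}$ has positive measure for some $\delta>0$. Choose $g$ with $|g|\leq\one_{S'}$ and $\|g\|_*<\delta\tau\int g^2\,d\mu$. Then
\[\tfrac12\big(\Phi(h+\delta g)+\Phi(h-\delta g)\big)\geq\Phi(h)+\delta^2\int g^2\,d\mu-\frac\delta\tau\|g\|_*>\Phi(h),\]
which contradicts maximality. Thus $|h|=\one_S$ almost everywhere. Since $\tau$ was arbitrary, the theorem follows.
\end{proof}

The rest of the section proves Proposition \ref{local}. We may replace $S$ by any subset of positive measure.

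\subsection{Reduction to a Statement About Random Curves}

Take $L$ and $\eta$ from Lemma \ref{curves}, and let $\nu$ be the occupation measure of $\eta$. After shrinking $S$ and multiplying $\eta$ by a constant, there is $c_0>0$ with
\begin{equation}\label{density}
c_0\,G_*(\mu|_S)\leq\nu|_{G(S)}\leq G_*(\mu|_S).
\end{equation}
This passes to subsets of $S$. In this section, $c$ and $C$ denote positive constants depending only on the space, $\varphi$, $L$ and $c_0$.

We measure how far $X$ is from a single curve by
\[\beta(x,r)=\frac1r\sup\{d(y,z)-L|\varphi(y)-\varphi(z)|:\ y,z\in B(x,r)\}.\]
We claim that $\limsup_{r\to0}\beta(x,r)\geq1/4$ for almost every $x\in S$. If not, some set $E\subset S$ of positive measure and small diameter satisfies $\beta(x,2d(x,y))<1/4$ for all distinct $x,y\in E$. Then $d(x,y)\leq2L|\varphi(x)-\varphi(y)|$ on $E$, so $E$ lies on a rectifiable curve. This is impossible because $S$ is diffuse.

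After shrinking $S$ again, we are in one of two cases.
\begin{itemize}
\item[(I)] For all $x\in S$, $\liminf_{r\to0}\beta(x,r)=0$ and $\limsup_{r\to0}\beta(x,r)\geq1/4$.
\item[(II)] There are $\theta,r_0>0$ with $\beta(y,s)\geq\theta$ for all $y\in S$ and $s\leq r_0$.
\end{itemize}

Call a time $t$ \emph{good} for $\gamma$ if $(\gamma(t),t)\in G(S)$, and \emph{bad} otherwise. The measure $\nu_b=\nu-\nu|_{G(S)}$ vanishes on $G(S)$. By the $5r$-covering lemma, almost every $x\in S$ satisfies
\[\nu_b\big(B(x,r)\times[\varphi(x)-r,\varphi(x)+r]\big)=o(\mu(B(x,r)))\qquad\text{as }r\to0.\]
Fix such an $x$ that is a density point of $S$ and has $|\varphi(x)|<L$.

For small $r$ we rescale. Divide $d$ by $r$, apply $t\mapsto(t-\varphi(x))/r$ to time and to $\varphi$, and divide $\mu$ and $\nu$ by $\mu(B(x,r))$. We multiply $\eta$ by $r/\mu(B(x,r))$, so that $\nu$ remains its occupation measure. The inequality in Proposition \ref{local} is unaffected. We keep the same letters for the rescaled objects, write $B_R=B(x,R)$, and restrict curves to $[-1,1]$. Below, $o(1)$ denotes quantities that tend to zero with $r$.

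Curves with $\gamma(0)\in B_{2L}$ stay in $B_{3L}$, and they include all curves that meet $B_1$. By \eqref{density} and doubling, their total $\eta$ measure lies between $c$ and $C$. The integral of their bad time is $o(1)$. By Chebyshev's inequality we can discard a set of measure $o(1)$ so that every remaining curve has bad time $o(1)$, uniformly. Let $\bbP$ be the restriction of $\eta$ to the remaining curves, divided by its total mass $m_0\in[c,C]$. Let $\nu_\bbP$ be the occupation measure of $\bbP$. Then
\begin{equation}\label{model}
\nu_\bbP(G(A\cap S))\leq C\mu(A)\ \text{ for all }A,\qquad \nu_\bbP(G(A\cap S))\geq c\mu(A)-o(1)\ \text{ for }A\subset B_1.
\end{equation}
The curves that meet $B_{3L}$ stay in $B_{5L}$, so they have $\eta$ measure at most $C$. Hence \eqref{density} also gives, for Borel $\psi\geq0$ vanishing outside $[-1,1]$,
\begin{equation}\label{slab}
\int_{S\cap B_{3L}}\psi\circ\varphi\,d\mu\leq C\int\psi\,dt.
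\end{equation}

\begin{definition}
Let $\bbP'$ be a probability measure on $L$-Lipschitz curves $[-1,1]\to B_{3L}$ under which each $\gamma(t)$ has the same law as under $\bbP$. Let $U$ be a Borel function of the curve with $|U|\leq1$, and let $I=[t_-,t_+]\subset[-1,1]$. Let $a(t)$ be the total variation of the image of $U\bbP'$ under $\gamma\mapsto\gamma(t)$. Put
\[A=\int_Ia(t)^2\,dt,\qquad\Delta=\sup_{\LIP f\leq1}\bbE'\big[U\cdot(f(\gamma(t_+))-f(\gamma(t_-)))\big].\]
We call $(\bbP',U,I)$ an \emph{$\eps$-split of size $A$} if $\Delta\leq\eps A$.
\end{definition}

Note that $a(t)\geq\bbE'[U\psi(\gamma(t))]$ whenever $|\psi|\leq1$.

\begin{lemma}\label{transfer}
Suppose that for each $\eps\in(0,1)$ there is $\kappa>0$ such that, for arbitrarily small $r$, there is an $\eps$-split of size at least $\kappa$. Then Proposition \ref{local} holds.
\end{lemma}

\begin{proof}
Push $m_0U\one_I(t)\,\bbP'\otimes dt$ forward under $(\gamma,t)\mapsto(\gamma(t),t)$. The result is dominated by $m_0\nu_\bbP\leq\nu$. So its restriction to $G(S)$ equals $G_*(g\mu)$ for some $g$ with $|g|\leq\one_{S\cap B_{3L}}$.

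Let $\LIP f\leq1$. For almost every $(\gamma,t)$ with $t$ good, $f$ is differentiable at $\gamma(t)$ and $(\varphi\circ\gamma)'(t)=1$. Hence $(f\circ\gamma)'(t)=\partial f(\gamma(t))$. Bad times contribute $o(1)$, so
\[\|g\|_*\leq C\Delta+o(1)\leq C\eps A+o(1).\]
Set $a=0$ outside $I$. Disintegration in $t$ gives $\int(a\circ\varphi)|g|\,d\mu\geq cA-o(1)$. Since $A\geq\kappa$, the Cauchy--Schwarz inequality and \eqref{slab} give $\int g^2\,d\mu\geq cA$ for small $r$. Thus $\|g\|_*\leq C\eps\int g^2\,d\mu$ and $g\neq0$ for small $r$. It remains to choose $\eps<\tau/C$.
\end{proof}

We now fix $\eps$ and verify the hypothesis of Lemma \ref{transfer} in each case.

\subsection{Case (I): A Thin Bundle of Curves}

Let $0<\theta<1/(48L)$ be small, depending on $\eps$. Before rescaling, choose an arbitrarily small $R$ with $\beta(x,R)<\theta$, and put $R_j=(12L)^{-j}R$. If $\beta(x,R_j)<\theta$ for all $j$, then $\beta(x,s)\leq12L\theta<1/4$ for all $s\leq R$, contrary to (I). So $\beta(x,R_j)<\theta\leq\beta(x,R_{j+1})$ for some $j$. Take $r=R_j/(3L)$. After rescaling,
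\begin{equation}\label{thin}
d(y,z)\leq L|\varphi(y)-\varphi(z)|+3L\theta\qquad\text{for all }y,z\in B_{3L},
\end{equation}
and there are $y_0,y_1\in B_{1/4}$ with
\begin{equation}\label{apart}
d(y_0,y_1)\geq L|\varphi(y_0)-\varphi(y_1)|+\theta/5.
\end{equation}

On each curve, every time is within $o(1)$ of a good time. So by \eqref{thin}, for small $r$ and each $t$, the points $\gamma(t)$ lie in a set of diameter at most $4L\theta$. Likewise, every curve lies in $B(y_i,5L\theta)$ while $|t-\varphi(y_i)|\leq\theta$. By \eqref{model}, $\mu(B(y_i,5L\theta))\geq c\theta$. Put $s=\theta/(100L)$. Doubling gives $\mu(B(y_i,s))\geq c\theta$. By \eqref{model} again, the events
\[E_i=\{\gamma:\ \gamma(t)\in B(y_i,s)\text{ for some }t\text{ with }|t-\varphi(y_i)|\leq s\}\]
have probability at least a constant $c_1>0$ that does not depend on $\theta$.

Let $t_0=\varphi(y_0)$ and $|t-t_0|\leq s$. On $E_0$ we have $d(\gamma(t),y_0)\leq3Ls$. On $E_1$ we have $d(\gamma(t),y_1)\leq3Ls+L|\varphi(y_0)-\varphi(y_1)|$. By \eqref{apart}, these conditions exclude each other. Take $\bbP'=\bbP$ and
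\[U=c_1\Big(\frac{\one_{E_0}}{\bbP(E_0)}-\frac{\one_{E_1}}{\bbP(E_1)}\Big).\]
Then $a(t)=2c_1$ for $|t-t_0|\leq s$. Since $\bbE U=0$, we also have $|\bbE[Uf(\gamma(t))]|\leq4L\theta a(t)$ for all $t$ whenever $\LIP f\leq1$.

Let $A_+(t)=\int_{t_0}^ta^2$. We claim that some $t_+\in[t_0+s,1]$ satisfies $4L\theta a(t_+)\leq\eps A_+(t_+)$. Otherwise $A_+'\geq(\eps/4L\theta)^2A_+^2$ almost everywhere on this interval, whose length is at least $1/2$. Integrating gives
\[\frac{\eps^2}{32L^2\theta^2}\leq\frac1{A_+(t_0+s)}=\frac{25L}{c_1^2\theta},\]
which is false when $\theta$ is small enough. Choose $t_-\in[-1,t_0-s]$ in the same way. Then $\Delta\leq\eps A$ and $A\geq c_1^2\theta/(25L)$, as required.

\subsection{Case (II): Predictable Curves and Cycles}

We use two lengths $0<4\rho<\ell\leq1$, with $1/\ell$ an integer. Their ratio will be fixed first and $\ell$ afterwards, both independently of $r$. Assume $r\leq r_0$, so that after rescaling $\beta(y,s)\geq\theta$ for $y\in S$ and $s\leq1$.

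\begin{lemma}\label{tube}
There are $C_\theta,\alpha>0$, depending only on $\theta$, $L$ and the doubling constant, with the following property. If $\gamma$ is an $L$-Lipschitz curve on an interval $I$ and
\[T=\{y\in S:\ \varphi(y)\in I,\ d(y,\gamma(\varphi(y)))<4\rho\},\]
then $\mu(T)\leq C_\theta(\rho/\ell)^\alpha\mu(N_{2\ell}(T))$.
\end{lemma}

\begin{proof}
Extend $\gamma$ by constants. The function $D(y)=d(y,\gamma(\varphi(y)))$ is $2L$-Lipschitz, and $D(z)+D(z')\geq d(z,z')-L|\varphi(z)-\varphi(z')|$. Let $y\in T$ and $32\rho/\theta\leq s\leq\ell$. Since $\beta(y,s)\geq\theta$, some $z\in B(y,s)$ has $D(z)\geq\theta s/4$. Hence $\dist(z,T)\geq bs$, where $b=\theta/(16L)$.

Do this for each point of a maximal $4s$-separated subset of $T$. The resulting balls $B(z,bs/2)$ are disjoint and lie in $N_{2s}(T)\setminus N_{bs/2}(T)$. By doubling, they carry a fixed proportion $c_\theta>0$ of the measure of $N_{2s}(T)$. So $\mu(N_{bs/2}(T))\leq(1-c_\theta)\mu(N_{2s}(T))$. Iterating with $s=(b/4)^j\ell$ proves the lemma.
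\end{proof}

For each $\zeta\in(0,1)$, fix a Borel partition of $B_{3L}$ into cells of diameter at most $\zeta$, called \emph{$\zeta$-cells}. By doubling, we can arrange that a ball of radius $R\geq\zeta$ meets at most $C(R/\zeta)^C$ of them. Put $\delta=\eps/1024$ and divide $[-1,1]$ into blocks $I_k$ of length $\ell$. Let $\mathcal C_k$ be the finite $\sigma$-algebra that records the $\delta\ell$-cells containing $\gamma$ at the two endpoints of $I_k$.

\smallskip
\emph{Step 1: the endpoints do not determine the position.} Let $\bbP_k$ be the law of two curves $\gamma,\gamma'$ with law $\bbP$ that lie in the same atom of $\mathcal C_k$ and are independent given that atom. We claim that, for a suitable ratio $\rho/\ell$ and small $r$,
\begin{equation}\label{collide}
\sum_k\int_{I_k}\bbP_k\big(d(\gamma(t),\gamma'(t))<4\rho\big)\,dt\leq\frac1{10}.
\end{equation}
Bad times of $\gamma$ contribute $o(1)$. For the good times, fix an atom of $\mathcal C_k$ of positive probability and a curve $\gamma'$ in it. Apply \eqref{model} and Lemma \ref{tube} to $\gamma'|_{I_k}$, and then average over $\gamma'$. The atom contributes at most $CC_\theta(\rho/\ell)^\alpha\mu(Z)$. Here $Z$ is the set of $y$ that are within $4L\ell$ of the initial cell of the atom and satisfy $\dist(\varphi(y),I_k)\leq2\ell$.

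As $k$ and the atom vary, the sets $Z$ lie in $B_{8L}$ and have overlap at most $C\delta^{-C}$. So the sum in \eqref{collide} is at most $o(1)+CC_\theta\delta^{-C}(\rho/\ell)^\alpha$. We now fix $\rho/\ell$ so that the last term is less than $1/20$.

Let $\{z_i\}$ be a maximal $\rho$-separated subset of $B_{3L}$ and put $\psi_i=\min\{1,(2-d(\cdot,z_i)/\rho)_+\}$. Let $v$ be the truncation to $[-1,1]$ of $\sum_i\pm\psi_i$, with independent uniform signs. Then $\LIP v\leq C/\rho$. For $y\in B_{3L}$, the variable $v(y)$ is symmetric, and $|v(y)|=1$ with probability at least $1/2$. Values at points at least $4\rho$ apart are independent, so their difference has mean square at least $1$. For $t\in I_k$ put
\[V(t)=\bbE\big|v(\gamma(t))-\bbE[v(\gamma(t))\mid\mathcal C_k]\big|^2=\tfrac12\bbE_k\big|v(\gamma(t))-v(\gamma'(t))\big|^2\leq1.\]
Let $H$ be the union of the open right halves of the blocks, so $|H|=1$. By \eqref{collide} we can fix the signs so that $\int_HV\geq9/20$. Then $\mathcal T=\{t\in H:V(t)\geq1/4\}$ has measure at least $1/5$.

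For $s\leq t$ define the error of prediction
\[e(s,t)=\bbE\big|v(\gamma(t))-\bbE[v(\gamma(t))\mid\gamma(s)]\big|^2.\]
Here we condition on the exact position $\gamma(s)$.

\smallskip
\emph{Step 2: predictable curves.} Suppose some $t\in\mathcal T\cap I_k$ satisfies $e(s,t)\leq2^{-8}$ for all $s\in[t-\ell/2,t]$. Put $Y=v(\gamma(t))$ and take
\[\bbP'=\bbP,\qquad I=I_k,\qquad U=\tfrac12(Y-\bbE[Y\mid\mathcal C_k]).\]
For $s\in[t-\ell/2,t]$,
\[a(s)\geq\bbE\big[U\,\bbE[Y\mid\gamma(s)]\big]\geq\bbE[UY]-e(s,t)^{1/2}\geq\tfrac18-\tfrac1{16}.\]
So $A\geq\ell/512$. Since $\bbE[U\mid\mathcal C_k]=0$, we have $\Delta\leq2\delta\ell\leq\eps A$. This is an $\eps$-split.

\smallskip
\emph{Step 3: cycles.} Suppose the hypothesis of Step 2 fails. The set $\mathcal T$ meets at least $2/(5\ell)$ blocks. Hence there are times
\[-1<s_1<t_1<s_2<t_2<\dots<s_n<t_n<s_{n+1}=1\]
with $n\geq2/(5\ell)$ and $e(s_i,t_i)>2^{-8}$.

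Define $\bbP'$ by resampling at the times $s_i$. Draw $\gamma$ on $[-1,s_1]$ according to $\bbP$. Given the curve up to time $s_i$, continue it on $[s_i,s_{i+1}]$ according to $\bbP$ conditioned on the position $\gamma(s_i)$. The law of each of these pieces is the same as under $\bbP$. Under $\bbP'$, the variables
\[D_i=v(\gamma(t_i))-\bbE[v(\gamma(t_i))\mid\gamma(s_i)]\]
are martingale differences, with $|D_i|\leq2$ and $\bbE'[D_iv(\gamma(t_i))]=e(s_i,t_i)$.

Let $0<\zeta<1/2$, and let $\mathcal D$ record the $\zeta$-cells of $\gamma(-1)$ and $\gamma(1)$. It has at most $C\zeta^{-C}$ atoms. We show that $\mathcal D$ says little about a typical $D_i$, by the argument behind Chang's lemma \cite{Cha02}. For a unit vector $(\xi_i)$, the Azuma--Hoeffding estimate gives
\[\bbE'\exp\Big(\lambda\sum_i\xi_iD_i\Big)\leq\exp(2\lambda^2).\]
Consider an atom of probability $\pi>0$, and let $z\in\R^n$ be the mean of $(D_i)$ on it. Jensen's inequality on the atom gives $\lambda|z|\leq2\lambda^2+\log(1/\pi)$. Taking $\lambda=|z|/4$ yields $|z|^2\leq8\log(1/\pi)$. We average over the atoms and bound the entropy by the logarithm of their number. This gives an index $i$ with
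\begin{equation}\label{entropy}
\big\|\bbE'[D_i\mid\mathcal D]\big\|_2^2\leq C\ell\log(1/\zeta).
\end{equation}

Take $I=[-1,1]$ and $U=\frac14(D_i-\bbE'[D_i\mid\mathcal D])$. Then $\Delta\leq2\zeta$. If the right side of \eqref{entropy} is at most $2^{-18}$, then $\bbE'[Uv(\gamma(t_i))]\geq2^{-11}$. As $\LIP v\leq C/\rho$, it follows that
\[a(t)\geq\bbE'[Uv(\gamma(t))]\geq2^{-12}\qquad\text{for }t\in I\text{ with }|t-t_i|\leq c\rho.\]
Hence $A\geq c_2\rho$, with $c_2$ independent of $\zeta$, $\ell$ and $r$. Set $\zeta=\eps c_2\rho/2$. This is a fixed multiple of $\ell$, so we can fix $\ell$ so small that the right side of \eqref{entropy} is at most $2^{-18}$. Then $\Delta\leq\eps A$.

Steps 2 and 3 give an $\eps$-split of size at least $\min\{\ell/512,c_2\rho\}$ for every small $r$. This completes the proof of Proposition \ref{local}, and hence of Theorem \ref{signs}.

\section{Singular Doubling Measures on $X$}\label{measures}

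Fix a diffuse set $P$ with $\mu(P)>0$, and let $p'$ be the exponent conjugate to $p$. From now on, constants $c$ and $C$ depend only on the space and $\varphi$.

\subsection{Oscillating Weights}

In this subsection $S\subset P$ is a bounded Borel set.

\begin{lemma}\label{hj}
There are Lipschitz functions $h_j$, supported in $N_1(S)$, such that $|h_j|\leq1$, $|h_j|\to\one_S$ in $L^1(\mu)$, and $\|gh_j\|_*\to0$ for every $g\in L^1(\mu)$.
\end{lemma}

\begin{proof}
Partition $S$ into finitely many Borel sets $S_i$ of diameter less than $1/j$. Theorem \ref{signs} gives $h^i$ with $|h^i|=\one_{S_i}$ and $\sum_i\|h^i\|_*<1/j$. Let $h_j$ be a Lipschitz function with values in $[-1,1]$, supported in $N_1(S)$, and within $1/j$ of $\sum_ih^i$ in $L^1$. For $g\in C_c(X)$, \eqref{star} gives
\[\|gh_j\|_*\leq C\|g\|_\infty/j+C\mu(S)\max_i\operatorname{osc}_{S_i}g\to0.\]
The general case follows by density.
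\end{proof}

We next show that the small boundary of $gh_j$ is exactly the boundary of a small flow. The proof is by Lipschitz truncation. For $p=1$ it is dual to the Calder\'on--Zygmund decomposition of Sobolev functions \cite{Bad09}. We write $M$ for the uncentered maximal operator of $\mu$.

\begin{lemma}\label{correct}
Let $g\in L^{p'}(\mu)$ have compact support in an open set $\Omega$. There are $k_j\in L^{p'}(\mu)$, with compact support in $\Omega\cap N_2(S)$, such that
\[\int k_j\,\partial f\,d\mu=\int gh_j\,\partial f\,d\mu\qquad\text{for all Lipschitz }f.\]
If $p>1$, then $\|k_j\|_{p'}\to0$. If $p=1$, then $\sup_j\|k_j\|_\infty<\infty$ and $\|k_j\|_1\to0$.
\end{lemma}

\begin{proof}
Only the values of $g$ on $N_1(S)$ matter, and we may split $g$ into finitely many pieces. So assume that $g$ vanishes outside a ball $B$, and that the closure of $B'=CB$ lies in $\Omega\cap N_2(S)$, with $C$ large.

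Given $f$ and $\lambda>0$, put $F=|\partial f|\one_{B'}$ and $E=\{y\in B:MF^p(y)>\lambda^p\}$. The weak type inequality gives
\[\mu(E)\leq C\lambda^{-p}\int_{\{F>\lambda/2\}}F^p\,d\mu.\]
By \eqref{pointwise} and \eqref{compare}, $f$ agrees almost everywhere on $B\setminus E$ with a $C\lambda$-Lipschitz function on $X$. The two derivatives also agree almost everywhere there. Therefore
\begin{equation}\label{trunc}
\Big|\int gh_j\,\partial f\,d\mu\Big|\leq C\lambda\|gh_j\|_*+\int_E|g|(F+C\lambda)\,d\mu.
\end{equation}

Suppose $p>1$ and $\|F\|_p\leq1$. The last term is at most $C\|g\one_E\|_{p'}$, and $\mu(E)\leq C\lambda^{-p}$. So this term is small for large $\lambda$, uniformly in $f$. Hence the left side of \eqref{trunc} is at most $o(1)\|\partial f\|_{L^p(B')}$ as $j\to\infty$. The Hahn--Banach theorem provides $k_j$.

Suppose $p=1$. The last term is at most $C\|g\|_\infty\int(F-\lambda/4)_+\,d\mu$. Put $\tau_j=C\|gh_j\|_*$ and $C_g=C\|g\|_\infty$. Since $\lambda$ is arbitrary, the left side of \eqref{trunc} is at most
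\[\inf\{\tau_j\|F_0\|_{L^\infty(B')}+C_g\|F_1\|_{L^1(B')}:\ \partial f=F_0+F_1\text{ on }B'\}.\]
This expression defines a seminorm on $L^1(B')$. A Hahn--Banach extension is represented by a function $k_j$ on $B'$ with $\|k_j\|_\infty\leq C_g$ and $\|k_j\|_1\leq\tau_j$.
\end{proof}

For each integer $i\geq0$, fix a maximal $2^{-i}$-separated subset of $X$. The balls of radius $2^{-i}$ centered at its points are called \emph{net balls}. For a net ball $B$, write $r_B$ for its radius and $f_B=\fint_Bf\,d\mu$. Put $B^*=20\Lambda B$, where $\Lambda$ comes from the Poincar\'e inequality for $\mu$.

\begin{definition}
A \emph{pair} $(B,B')$ consists of net balls with $B'\subset8B$ and $r_{B'}\in\{r_B,r_B/2\}$. A \emph{flow} for the pair is a function $g\in L^{p'}(\mu)$, with compact support in $B^*$, such that
\[\int g\,\partial f\,d\mu=f_B-f_{B'}\qquad\text{for all Lipschitz }f.\]
A \emph{weight} is a Borel function $V$ bounded between two positive constants. The \emph{cost} of $g$ for $V$ is $[g]_V=\|g/V\|_{L^{p'}(V\mu)}$.
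\end{definition}

By \eqref{PI} on $8B$, \eqref{compare} and the Hahn--Banach theorem, each pair has a flow with $\|g\|_{p'}\leq Cr_B\mu(B)^{-1/p}$. For every weight $V$, this flow satisfies
\begin{equation}\label{initial}
[g]_V\leq Cr_B\big(\mu(B)\essinf_{B^*}V\big)^{-1/p}.
\end{equation}

\begin{lemma}\label{step}
Fix $\delta\in(0,1]$ and finitely many flows $g$, each with an associated weight $V$. There is a sequence of weights $w_j=(1+h_j/2)W_j$ such that the following hold for large $j$.
\begin{enumerate}
\item The $W_j\geq1$ are uniformly bounded, equal $1$ outside $N_3(S)$, and satisfy $\|W_j-1\|_1\to0$.
\item For every ball $B$, $\fint_BW_j^{1/\delta}\,d\mu\leq C_0\essinf_BW_j^{1/\delta}$, where $C_0$ depends only on the doubling constant.
\item $\|u(w_j-1)\|_*\to0$ for every $u\in L^1(\mu)$.
\item For each given $(g,V)$, there are flows $g_j$ for the same pair with $\limsup_j[g_j]_{Vw_j}\leq[g]_V$.
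\end{enumerate}
\end{lemma}

\begin{proof}
Property (3) follows from (1), Lemma \ref{hj} and \eqref{star}. We may assume that each $g$ is nonzero. Take $k_j$ from Lemma \ref{correct} with $\Omega=B^*$. Then $g_j=g(1+h_j/2)-k_j/2$ is a flow for the same pair.

If $p>1$, let $W_j=1$. Then $g_j/(Vw_j)$ differs from $g/V$ by $o(1)$ in $L^{p'}$. Also $\int|g/V|^{p'}Vw_j\,d\mu\to[g]_V^{p'}$ by (3) and \eqref{star}. This gives (4).

Let $p=1$. Choose $t_j\to0$ so slowly that $\mu(E_j)\to0$, where $E_j\subset N_2(S)$ is the union of the sets $\{|k_j|>t_j\}$ over the given flows. For a large constant $H$ independent of $j$, put
\[W_j=\min\big\{H,\max\{1,H(M\one_{E_j})^{\delta/2}\}\big\}.\]
The weak type inequality gives $\mu\{W_j>1\}\to0$. Outside $N_3(S)$ we have $M\one_{E_j}\to0$ uniformly. This proves (1).

By the Coifman--Rochberg theorem \cite{CR80}, whose proof applies to any doubling measure, $(M\one_{E_j})^{1/2}$ satisfies the inequality in (2). That inequality is preserved by scalar multiplication and by truncation from above or below. So (2) holds. Finally,
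\[\frac{|g_j|}{Vw_j}\leq\frac1{W_j}\Big([g]_V+\frac{|k_j|}{\inf V}\Big).\]
Outside $E_j$ this is at most $[g]_V+o(1)$. Almost everywhere on $E_j$ we have $W_j=H$, so it is at most $[g]_V$ if $H$ is large enough.
\end{proof}

\subsection{The Construction}

At step $k\geq1$ we apply Lemma \ref{step} with $S=P\cap B(x_0,k)$ and $\delta=2^{-k}$. We select one term of the sequence and relabel it $w_k=(1+h_k/2)W_k$. It equals $1$ outside $B(x_0,k+3)$. For $\omega\in\{0,1\}^{\mathbb N}$ and $K\geq0$, put
\[V_K^\omega=\prod_{k=1}^Kw_k^{\omega_k},\qquad\mu_K^\omega=V_K^\omega\mu.\]
For each $K$ there are only finitely many such weights. All requirements below are imposed for every $\omega$, and we often omit $\omega$ from the notation.

To \emph{freeze} a function $u\in L^1(\mu)$ at time $K$ with tolerance $\tau>0$ means to require
\[\|uV_{k-1}(w_k-1)\|_*\leq2^{-k}\tau\qquad\text{at every step }k>K.\]
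Then $(uV_k)_k$ is Cauchy for $\|\cdot\|_*$, and $\|u(V_k-V_K)\|_*\leq\tau$ for $k\geq K$. By \eqref{star}, $\int u\,d\mu_k$ also converges and stays within $\tau$ of $\int u\,d\mu_K$.

Let $s_0=1$. Once $w_1,\dots,w_K$ are chosen, pick $0<s_K\leq s_{K-1}/2$ with the following property. If $r_B<s_K$, then any product of distinct factors $1+h_k/2$ with $k\leq K$ varies by at most a factor $2$ on $B^*$. This is possible because the $h_k$ are Lipschitz. Define
\[\mathcal B_K=\{\text{net balls }B:\ r_B\geq s_K,\ B^*\cap B(x_0,K+4)\neq\emptyset\}.\]
These families are finite and increasing, and they exhaust the net balls. Let $k(B)$ be the first $K$ with $B\in\mathcal B_K$.

Fix cutoffs $\chi_m\in C_c(B(x_0,m+1))$ with $0\leq\chi_m\leq1$ and $\chi_m=1$ on $B(x_0,m)$. Put
\[A_K(m,\omega,\omega')=\int_P\chi_m\big(V_K^\omega V_K^{\omega'}\big)^{1/2}\,d\mu.\]
Also fix a sequence $(u_K)$ in $C_c(X)$ such that each $u\in C_c(X)$ is a uniform limit of terms supported in a common compact set.

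At time $K$, that is, after $w_1,\dots,w_K$ have been chosen, we do the following.
\begin{itemize}
\item[(a)] For each $B$ with $k(B)=K$, freeze $\one_B$ and $\one_{B^*}$ with tolerance $\frac12\min_\omega\mu_K^\omega(B)$. Give each pair $(B,B')$ a current flow satisfying \eqref{initial}.
\item[(b)] Freeze $u_K$ and $u_K\one_P$ with tolerance $1$. If $K=0$, also freeze the indicator of a bounded subset of $P$ of positive measure, with tolerance half its measure.
\item[(c)] For each pair $(B,B')$ with $B\in\mathcal B_K$ and its current flow $g$, choose $u\in C_c(B^*)$ with
\[\|uV_K-g\|_1\leq\frac1{K+1},\qquad\|u\|_{L^{p'}(\mu_K)}\leq[g]_{V_K}.\]
Freeze $u$, and also $|u|^{p'}$ if $p>1$, with tolerance $1/(K+1)$.
\item[(d)] For $1\leq m\leq K$ and all $\omega,\omega'$, choose a continuous $u\colon X\to[0,1]$ with
\[\int_P\chi_m\big(uV_K^\omega+(1-u)V_K^{\omega'}\big)\,d\mu\leq A_K(m,\omega,\omega')+1/K.\]
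This is possible because a minimum is at most the geometric mean. Freeze $\chi_mu\one_P$ and $\chi_m(1-u)\one_P$ with tolerance $1/K$.
\end{itemize}

We then choose $w_{K+1}$ to satisfy all freezing requirements so far, together with two more.
\begin{itemize}
\item[(e)] Each current flow $g$ can be replaced by a flow $g'$ for the same pair with $[g']_{V_{K+1}}\leq(1+2^{-K})[g]_{V_K}$. We make $g'$ the current flow.
\item[(f)] For $m\leq K$, we have $A_{K+1}\leq0.99A_K$ if $\omega_{K+1}\neq\omega'_{K+1}$, and $A_{K+1}\leq(1+2^{-K})A_K$ otherwise.
\end{itemize}
There are finitely many requirements, and each holds for all late terms of the sequence in Lemma \ref{step}. For freezing this is part (3). For (e) it is part (4); if $\omega_{K+1}=0$ we keep $g'=g$. For (f), part (3) shows that $w_j\to1$ weak$^*$. Moreover $h_j\to0$ weak$^*$ and $|h_j|\to1$ in $L^1(S)$. So on $S$, $w_j^{1/2}$ tends weak$^*$ to $\frac12(\sqrt{3/2}+\sqrt{1/2})<0.99$. This completes the construction.

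\subsection{Doubling and Singularity}

By (a), the measures $\mu_K^\omega$ are locally uniformly bounded. By (b), there are Radon measures $\sigma_\omega$ and $\sigma'_\omega$ such that
\[\mu_K^\omega\to\sigma_\omega,\qquad\mu_K^\omega|_P\to\sigma'_\omega\]
in duality with $C_c(X)$. We have $0\neq\sigma'_\omega\leq\sigma_\omega$, and $\sigma'_\omega$ is supported in $\overline P$. If $P=X$ then $\sigma'_\omega=\sigma_\omega$. The zero sequence gives $\sigma_0=\mu$.

\begin{proposition}\label{singular}
If $\omega$ and $\omega'$ differ in infinitely many places, then $\sigma'_\omega$ and $\sigma'_{\omega'}$ are mutually singular.
\end{proposition}

\begin{proof}
Fix $m$. By (f), $A_K(m,\omega,\omega')\to0$. For $K\geq m$, the function $u$ from (d) satisfies
\[\int\chi_mu\,d\sigma'_\omega+\int\chi_m(1-u)\,d\sigma'_{\omega'}\leq A_K(m,\omega,\omega')+3/K.\]
Hence the minimum of the two measures vanishes on $B(x_0,m)$.
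\end{proof}

\begin{proposition}\label{doubling}
Each $\sigma=\sigma_\omega$ is doubling, and $c\mu(B)\leq\sigma(B)\leq C\mu(B)$ for all balls of radius at least $1$. For each pair $(B,B')$ and $K\geq k(B)$, the current flow at time $K$ satisfies
\begin{equation}\label{cost}
[g]_{V_K}\leq Cr_B\,\sigma(B^*)^{-1/p}.
\end{equation}
The constants do not depend on $\omega$.
\end{proposition}

\begin{proof}
Let $B$ be a net ball and $k=k(B)$. We first claim that
\begin{equation}\label{A1}
\fint_{B^*}V_k\,d\mu\leq C\essinf_{B^*}V_k.
\end{equation}
If $k=0$, or if $B^*$ misses $B(x_0,k+3)$, then $V_k=1$ on $B^*$. Otherwise $r_B<s_{k-1}$, because $B\notin\mathcal B_{k-1}$. In that case the product of the factors $1+h_i/2$ occurring in $V_k$ varies by at most a factor $6$ on $B^*$. The product of the $W_i$ occurring in $V_k$ satisfies \eqref{A1} with constant $C_0$. This follows from Lemma \ref{step}(2) and H\"older's inequality, since $\sum_i2^{-i}\leq1$. The claim follows.

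By (a), $\sigma(B^*)\leq2\mu_k(B^*)$ and $\sigma(2B)\geq\mu_k(B)/2$. Together with \eqref{A1}, this gives
\[\sigma(B^*)\leq C\mu(B)\essinf_{B^*}V_k\leq C\sigma(2B).\]
Now \eqref{cost} follows from \eqref{initial} and (e).

Given $x$ and $r\leq3$, choose a net ball $B\ni x$ with $r/6<r_B\leq r/3$. Then $2B\subset B(x,r)$ and $B(x,2r)\subset B^*$. So $\sigma$ is doubling at radii up to $3$. If $r_B=1$, then the case $r_B<s_{k-1}$ cannot occur, so $V_k=1$ on $B^*$. Hence $\sigma$ and $\mu$ are comparable on net balls of radius $1$. By a covering argument they are comparable on all balls of radius at least $1$. This also gives doubling at large radii.
\end{proof}

\section{Poincar\'e Inequality and Rademacher's Theorem}\label{sec:pi}

\begin{proposition}\label{limit}
For every $\omega$, $(X,d,\sigma_\omega)$ is a $p$-PI space with constants independent of $\omega$. It has analytic dimension one, and $\varphi$ is a coordinate for it.
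\end{proposition}

\begin{proof}
Write $\sigma=\sigma_\omega$ and let $f$ be Lipschitz. We first define a derivative of $f$ at $\sigma$-almost every point. By (b), the limit of $\int u\,\partial f\,d\mu_K$ exists for all $u\in C_c(X)$. Its absolute value is at most $C\LIP f\int|u|\,d\sigma$. So there is $\partial_\sigma f\in L^\infty(\sigma)$ with
\[\int u\,\partial_\sigma f\,d\sigma=\lim_{K\to\infty}\int u\,\partial f\,d\mu_K\qquad\text{for all }u\in C_c(X).\]
The operator $\partial_\sigma$ is linear and $\partial_\sigma\varphi=1$. If $\varrho$ is a continuous upper gradient of $f$, then $\Lip f\leq\varrho$ everywhere, because $X$ is geodesic. By \eqref{compare} we obtain
\begin{equation}\label{ug}
|\partial_\sigma f|\leq C\varrho\qquad\sigma\text{-almost everywhere}.
\end{equation}

Let $(B,B')$ be a pair and $K\geq k(B)$. Take $g$ and $u$ from (c). Since $u$ was frozen,
\[f_B-f_{B'}=\int g\,\partial f\,d\mu=\int u\,\partial_\sigma f\,d\sigma+O\Big(\frac{\LIP f}{K+1}\Big).\]
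Also $\|u\|_{L^{p'}(\sigma)}\leq[g]_{V_K}+o(1)$ as $K\to\infty$. We apply H\"older's inequality and \eqref{cost}, and let $K\to\infty$. This gives
\begin{equation}\label{neighbor}
|f_B-f_{B'}|\leq Cr_B\Big(\fint_{B^*}|\partial_\sigma f|^p\,d\sigma\Big)^{1/p}.
\end{equation}
The averages on the left are still taken with respect to $\mu$.

Put $\mathcal M(x,R)=(M_R|\partial_\sigma f|^p(x))^{1/p}$, using the maximal operator of $\sigma$. For each $x$ and $i\geq0$, choose a net ball $B_i(x)\ni x$ of radius $2^{-i}$. Then $(B_i(x),B_{i+1}(x))$ is a pair, and $f_{B_i(x)}\to f(x)$ by continuity. Summing \eqref{neighbor} gives
\begin{equation}\label{chain}
|f(x)-f_{B_i(x)}|\leq C2^{-i}\mathcal M(x,C2^{-i}).
\end{equation}
If $2^{-i-1}<d(x,y)\leq2^{-i}$, then $(B_i(x),B_i(y))$ is also a pair. So for $d(x,y)\leq1$,
\begin{equation}\label{pw}
|f(x)-f(y)|\leq Cd(x,y)\big(\mathcal M(x,Cd(x,y))+\mathcal M(y,Cd(x,y))\big).
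\end{equation}

For large distances we use a discrete convolution, as in \cite{CS95}. Let $\{\psi_B\}$ be a $C$-Lipschitz partition of unity subordinate to the balls $2B$, where $B$ ranges over the net balls of radius $1$. Put $\tilde f=\sum_Bf_B\psi_B$. By \eqref{neighbor} and \eqref{chain},
\[|f(x)-\tilde f(x)|\leq C\mathcal M(x,C),\qquad\sup_B\,(\Lip\tilde f)^p\leq C\fint_{B^*}|\partial_\sigma f|^p\,d\sigma\]
for each $x$ and each such $B$. The measures $\mu$ and $\sigma$ are comparable on balls of radius at least $1$. Hence
\[\fint_{B(x,s)}(\Lip\tilde f)^p\,d\mu\leq C\mathcal M(x,C(1+s))^p\qquad\text{for all }s>0.\]
Now apply the pointwise inequality for $\mu$ to $\tilde f$. It holds at all points, by the usual telescoping argument, since $\tilde f$ is continuous. This yields \eqref{pw} for $d(x,y)>1$.

Thus $(f,|\partial_\sigma f|)$ satisfies \eqref{pointwise} for $\sigma$, and therefore \eqref{PI}, with uniform constants. By \eqref{ug} and \cite[Theorem 2]{Kei03}, $(X,d,\sigma)$ is a $p$-PI space.

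It remains to identify the chart. Let $x$ be a $\sigma$-Lebesgue point of $\partial_\sigma f$ and put $a=\partial_\sigma f(x)$. The pair $(f-a\varphi,|\partial_\sigma f-a|)$ satisfies \eqref{PI} for $\sigma$. So Lemma \ref{flat} gives $\Lip(f-a\varphi)(x)=0$. For $f=d(x_0,\cdot)$ we have $\Lip f=1$ and $|a|\leq C$. Hence $\Lip\varphi\geq1/C$ at $\sigma$-almost every point, and there the number $a$ is unique for every $f$. So every Lipschitz function is differentiable with respect to $\varphi$ at $\sigma$-almost every point.
\end{proof}

\section{Proofs of the Main Results}\label{proofs}

Fix binary sequences $\omega(t)$, $t\in[0,1]$, with $\omega(0)=0$, such that any two differ in infinitely many places. To obtain them, start from distinct binary sequences and list each entry infinitely often according to a fixed pattern.

\begin{proof}[Proof of Theorem \ref{uds}]
Let $P\subset E$ be compact with $\mu(P)>0$, and run the construction of Section \ref{measures}. By Proposition \ref{singular}, the nonzero measures $\sigma'_{\omega(t)}$ are mutually singular. Only countably many of them can fail to be singular to the $\sigma$-finite measure $\mu+m$. Hence there are $\omega$ and a compact set $N\subset P$ with $\sigma'_\omega(N)>0$ and $\mu(N)=m(N)=0$. In particular $\sigma_\omega(N)>0$.

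By Proposition \ref{limit} and \cite{CK09}, every Lipschitz map into a Banach space with the Radon--Nikodym property is differentiable with respect to $\varphi$ at $\sigma_\omega$-almost every point. Some of these points lie in $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If (1) holds, take $P=X$ and $\mu_t=\sigma_{\omega(t)}$. Then (3) follows from Propositions \ref{singular} and \ref{limit}. Clearly (3) implies (2), and Theorem \ref{uds} shows that (1) implies (4).

Suppose (1) fails, so that a Lipschitz curve $\gamma$ has an image of positive measure. Let $Z$ be the set of times where $(\varphi\circ\gamma)'$ is zero or undefined. Then $\varphi(\gamma(Z))$ is Lebesgue null, so $\mu(\gamma(Z))=0$ by Lemma \ref{curves}. The remaining times are covered by countably many sets on which $\varphi\circ\gamma$ is bi-Lipschitz. We obtain a compact set $K$ with $\mu(K)>0$ and a constant $L\geq1$ such that
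\begin{equation}\label{bilip}
d(y,z)\leq L|\varphi(y)-\varphi(z)|\qquad\text{for all }y,z\in K.
\end{equation}

We show that (4) fails. Let $E$ be the set of $y\in K$ such that $\varphi(y)$ is a density point of $\varphi(K)$ and the Radon--Nikodym derivative of $\varphi_*(\mu|_K)$ is positive at $\varphi(y)$. Then $\mu(E)=\mu(K)$. If $N\subset E$ is $\mu$-null, then $\varphi(N)$ is Lebesgue null. So some Lipschitz $\psi\colon\R\to\R$ is differentiable at no point of $\varphi(N)$ \cite{Zah46}. Suppose $\psi\circ\varphi$ is differentiable at $y\in N$. By \eqref{bilip}, $\psi$ is then differentiable at $\varphi(y)$ relative to $\varphi(K)$. Since $\psi$ is Lipschitz and $\varphi(y)$ is a density point, $\psi$ is differentiable at $\varphi(y)$, a contradiction. Thus $N$ is not a UDS.

We show that (2) fails. Suppose $\sigma$ is doubling, supports a Poincar\'e inequality with dilation constant $\Lambda$, and is singular to $\mu$. After shrinking $K$ we have $\sigma(K)=0<\mu(K)$. If $x$ is a $\mu$-density point of $K$, then $\dist(y,K)=o(d(x,y))$ as $y\to x$, since $\mu$ is doubling. With \eqref{bilip}, this gives $d(x,y)\leq2L|\varphi(x)-\varphi(y)|$ for all $y\in X$ near $x$.

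Hence there are $r_0>0$ and a compact set $K_0\subset K$ of positive $\mu$ measure such that this inequality holds whenever $x\in K_0$ and $d(x,y)<r_0$. We may assume that $K_0$ lies in a ball $B$ of radius $r_0/(2\Lambda)$. Then the only points $y\in\Lambda B$ with $\varphi(y)\in\varphi(K_0)$ are those of $K_0$. The Lipschitz function
\[f(y)=\big|\varphi(K_0)\cap(-\infty,\varphi(y)]\big|\]
is therefore locally constant on $\Lambda B\setminus K_0$. Since $\sigma(K_0)=0$, the Poincar\'e inequality for $\sigma$ makes $f$ constant on $B$. But the oscillation of $f$ on $K_0$ is $|\varphi(K_0)|$, which is positive by Lemma \ref{curves}. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The space has Hausdorff dimension $Q<2$, so it has analytic dimension one by \cite{DMR17}. Its measure is comparable to $\mathcal H^Q$, which vanishes on rectifiable curves because $Q>1$. Theorems \ref{main} and \ref{uds} now apply.
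\end{proof}

\end{document}
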